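\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\wid}{\mathsf{w}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

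\title{The Hopf-Laplace equation: optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orientation preserving solutions of the Hopf-Laplace equation are known to be locally Lipschitz, and their derivatives may jump. We prove that the metric tensor of such a solution, in particular its energy density, is itself locally Lipschitz. If the Hopf product is only H\"older continuous with exponent $\alpha<1$, then so is the metric tensor. We also show that minimal deformations onto a $\CC^{1,1}$-domain are locally $\CC^{1,1}$, and that they are $\CC^{1,1}$ up to the boundary when both domains are $\CC^{2,\alpha}$. The exponents in these conclusions are best possible. This settles two questions of Cristina, Iwaniec, Kovalev and Onninen.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X\subset\C$ be a domain. A mapping $h\in\W^{1,2}_{\loc}(\X,\C)$ is stationary for the Dirichlet integral
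\[
\E_\X[h]=\iint_\X|Dh|^2=2\iint_\X\big(|h_z|^2+|h_{\bar z}|^2\big)
\]
under compactly supported changes of the independent variable exactly when its \emph{Hopf product} $\varphi=h_z\overline{h_{\bar z}}$ is holomorphic. This is the \emph{Hopf-Laplace equation}
\begin{equation}\label{HL}
\frac{\partial}{\partial\bar z}\big(h_z\overline{h_{\bar z}}\big)=0 .
\end{equation}
It takes the place of the Laplace equation when the energy is minimized among limits of homeomorphisms. We consider \emph{orientation preserving} mappings, those with $J_h=|h_z|^2-|h_{\bar z}|^2\ge0$ almost everywhere. The equation loses ellipticity where $J_h=0$, and for minimizers this can happen on an open set.

The main theorem of Cristina, Iwaniec, Kovalev and Onninen~\cite[Theorem~1.14]{CIKO} states that Hopf deformations, defined below, are locally Lipschitz. Iwaniec, Kovalev and Onninen~\cite[Theorem~1.3]{IKO} extended it to all orientation preserving mappings with H\"older continuous Hopf product. In both settings $Dh$ can be discontinuous. The paper~\cite{CIKO} closes with two questions about what lies beyond the Lipschitz bound.
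\begin{itemize}
\item Is $|Dh|$ continuous for a minimal deformation? \cite[Question~9.1]{CIKO}
\item Is a minimal deformation onto a smooth domain of class $\CC^1$, or even $\CC^{1,1}$? \cite[Question~9.2]{CIKO}
\end{itemize}
We answer both in the affirmative and find the optimal regularity in each case.

\subsection{Regularity of the metric tensor}
The metric tensor of $h$ is
\begin{equation}\label{metric}
|dh|^2=2\re(\varphi\,dz^2)+\tfrac12|Dh|^2\,|dz|^2 .
\end{equation}
The results quoted above say that it is locally bounded. Our main theorem gains a full derivative. It assumes neither minimality nor any topological condition. As usual, functions are identified with their continuous representatives.

\begin{theorem}\label{main}
Let $h\in\W^{1,2}_{\loc}(\X)$ be an orientation preserving solution of~\eqref{HL}. Then $|Dh|^2$ is locally Lipschitz, and $|h_z|$, $|h_{\bar z}|$, $J_h$ belong to $\CC^{1/2}_{\loc}(\X)$. The mapping $h$ is harmonic in the open set $\{J_h>0\}$, and $\log|Dh|$ is subharmonic in $\X$. If $\X\ne\C$, then almost everywhere
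\begin{equation}\label{bounds}
|Dh(z)|^2\le\frac{\E_\X[h]}{\pi\dist^2(z,\partial\X)},\qquad
\big|\nabla|Dh|^2(z)\big|\le\frac{C\,\E_\X[h]}{\dist^3(z,\partial\X)},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The first bound replaces the constant $72$ in~\cite[(7.2)]{CIKO} by $1/\sqrt\pi$, which affine maps attain at the center of a disk.

The next theorem has the generality of~\cite[Theorem~1.3]{IKO}. It says that in the H\"older scale the metric tensor is as regular as its trace-free part.

\begin{theorem}\label{holder}
Let $h\in\W^{1,2}_{\loc}(\X)$ be orientation preserving, and suppose that $h_z\overline{h_{\bar z}}\in\CC^\alpha_{\loc}(\X)$, where $0<\alpha<1$. Then
\[
|Dh|^2\in\CC^\alpha_{\loc}(\X)\qquad\text{and}\qquad |h_z|,\ |h_{\bar z}|,\ J_h\in\CC^{\alpha/2}_{\loc}(\X).
\]
Moreover, $h$ is of class $\CC^{1,\alpha}_{\loc}$ in the open set $\{J_h>0\}$.
\end{theorem}

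The examples in \S\ref{secex} show that the exponents in both theorems are sharp, and that Theorem~\ref{holder} fails for $\alpha=0$ and for $\alpha=1$. For very degenerate scalar equations, continuity of suitable functions of the gradient was obtained under other structure conditions by Santambrogio and Vespri~\cite{SV}, Colombo and Figalli~\cite{CF}, and Lacombe and Lamy~\cite{LL}.

\subsection{Smoothness of minimal deformations}
Let $\X$ and $\Y$ be bounded $\ell$-connected domains, with boundary components $\mathfrak X_1,\dots,\mathfrak X_\ell$ and $\Upsilon_1,\dots,\Upsilon_\ell$. The following notions are those of~\cite{CIKO,IKKO}.

\begin{definition}\label{defdef}
An orientation preserving $h\in\W^{1,2}(\X)$ with $\iint_\X J_h\le|\Y|$ is a \emph{deformation} if there are homeomorphisms $h_k$ of $\X$ onto $\Y$ such that
\begin{itemize}
\item $h_k(z)\to\Upsilon_\nu$ as $z\to\mathfrak X_\nu$, for all $k$ and $\nu$;
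\item $h_k\to h$ locally uniformly, and $\dist(h_k,\partial\Y)\to\dist(h,\partial\Y)$ uniformly.
\end{itemize}
It is a \emph{Hopf deformation} if it solves~\eqref{HL}, and a \emph{minimal deformation} if it has the least energy among deformations.
\end{definition}

Minimal deformations are Hopf deformations. They may send part of $\X$ into $\partial\Y$, and for polygonal $\Y$ they need not be $\CC^1$~\cite[Corollary~1.17]{CIKO}.

\begin{theorem}\label{smooth}
Let $\partial\Y$ be of class $\CC^1$ and let $h$ be a Hopf deformation. Assume that either
\begin{enumerate}[(a)]
\item $h$ is a minimal deformation, or
\item $\X$ is bounded by Jordan curves and $h$ extends to a continuous mapping of $\overline\X$ onto $\overline\Y$ with connected fibers.
\end{enumerate}
Then $h\in\CC^1(\X)$, and $\varphi$ has no zeros in $\X\cap h^{-1}(\partial\Y)$. If $\partial\Y$ is of class $\CC^{1,\alpha}$, $0<\alpha\le1$, then $h\in\CC^{1,\alpha}_{\loc}(\X)$.
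\end{theorem}

Case (b) is the setting of the monotone Hopf-harmonics of Iwaniec and Onninen~\cite{IO2}, which arise when boundary values are prescribed. In case (a) the regularity extends to the boundary.

\begin{theorem}\label{kellogg}
Let $h$ be a minimal deformation and $0<\alpha<1$. If $\partial\X$ and $\partial\Y$ are of class $\CC^{1,\alpha}$, then $h\in\CC^{1,\alpha}(\overline\X)$. If they are of class $\CC^{2,\alpha}$, then $h\in\CC^{1,1}(\overline\X)$.
\end{theorem}

Theorems of Kellogg type were proved by Kalaj and Lamel~\cite{KL} and by Kalaj~\cite{Ka1} for doubly connected domains, assuming that the minimizer is a diffeomorphism. Without that assumption, again for $\ell=2$, Kalaj~\cite{Ka2} proved global Lipschitz continuity. Theorem~\ref{kellogg} allows any connectivity and any amount of collapse.

There is a parallel theory of constraint maps, which minimize energy among \emph{all} maps with values in a closed domain. Continuous constraint maps are locally $\CC^{1,1}$. This is due to Figalli, Kim and Shahgholian~\cite{FKS} for smooth targets and to Liu~\cite{Liu} for $\CC^{1,1}$ targets. The competitors in that theory need not be deformations, and we make no use of it.

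Here is an outline of the proofs. We compare $h$ with the solution of an autonomous Beltrami equation whose derivative is holomorphic wherever its modulus exceeds a threshold. Logarithms of such truncated moduli are subharmonic, and the argument principle makes their Riesz masses integers. This rules out small islands of degeneracy, so that Beurling's square root estimate applies (\S\ref{secmain}). A blow-up argument carries the estimate over to H\"older data (\S\ref{secholder}). For deformations we show that short horizontal arcs near $\{J_h=0\}$ have almost straight images. This forces the range of $Dh$ there to be tangent to $\partial\Y$, and a maximum principle spreads the regularity of the tangent to all of $Dh$ (\S\ref{secsmooth}, \S\ref{secbdry}).

\section{Preliminaries}\label{secpre}

We write $B_r(a)$ for an open disk, $B_r=B_r(0)$ and $\T_r=\partial B_r$. The mean of $v$ over a disk $B$ is $\langle v\rangle_B$. H\"older continuity with exponent $1$ means Lipschitz continuity. The constant $-\infty$ counts as subharmonic. For an orientation preserving $h$ we put
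\[
p=|h_z|,\qquad q=|\varphi|^{1/2},\qquad\text{so that}\qquad |h_{\bar z}|\le q\le p .
\]
Thus $J_h>0$ exactly where $p>q$. We also note that
\begin{equation}\label{pm}
|Dh|^2\pm4|\varphi|=2\big(|h_z|\pm|h_{\bar z}|\big)^2 .
\end{equation}
Hence, in Theorems~\ref{main} and~\ref{holder}, the H\"older continuity of $|h_z|$, $|h_{\bar z}|$ and $J_h$ follows from the statement about $|Dh|^2$ by taking square roots.

\subsection{Growth of subharmonic functions}
We use the Milloux--Schmidt inequality, also known as the Beurling--Nevanlinna theorem \cite[Ch.~6]{Ha}, \cite[\S4.5]{Ra}. If $v$ is subharmonic in $B_R$, $v\le a+b$ with $b\ge0$, and $\inf_{\T_\rho}v\le a$ for $0<\rho<R$, then
\begin{equation}\label{MS}
v(z)\le a+\frac{4b}{\pi}\sqrt{|z|/R}\,.
\end{equation}

\begin{lemma}\label{growth}
Let $P\colon B_1\to[0,1]$ have subharmonic logarithm.
\begin{enumerate}[(a)]
\item Let $\kappa$ be positive, continuous and nondecreasing on $(0,1]$, with $\kappa(1)\ge1$ and $\kappa(\rho)\le A\kappa(\rho/16)$. If $\inf_{\T_\rho}P\le\kappa(\rho)$ for $0<\rho<1$, then $P(z)\le A^2\kappa(|z|)$ for $z\neq0$.
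\item Suppose that $P=|F|$ near $\T_\rho$, where $F$ is holomorphic and has no zeros. Then either $\log P$ is harmonic in $B_\rho$, or $P\le2\rho$ on $\T_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D(R)$ be the positive part of $\sup_{B_R}\log P-\log\kappa(R)$. Then $D\le\log A$ on $[1/16,1]$, and~\eqref{MS} gives $D(R/16)\le\log A+D(R)/\pi$. By induction $D\le2\log A$ on $(0,1]$.

(b) Let $\mu=\frac1{2\pi}\Delta\log P$. The mass $\mu(B_\rho)$ equals the winding number of $F$ on $\T_\rho$. So either $\mu(B_\rho)=0$ or $\mu(B_\rho)\ge1$. In the second case the Riesz representation gives, for $|z|=\rho$,
\[
\log P(z)\le\int_{B_\rho}\log\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|\,d\mu(\zeta)\le\log\frac{2\rho}{1+\rho^2}.\qedhere
\]
\end{proof}

The next lemma is a local variant of theorems of Tamrazov~\cite{Ta} and of Gehring, Hayman and Hinkkanen~\cite{GHH}.

\begin{lemma}\label{solid}
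Let $0<\alpha\le1$, and let $E$ be a relatively closed subset of $B_r$ that accumulates at $0$. Let $Q$ be bounded and continuous in $B_r\setminus\{0\}$ and holomorphic in $B_r\setminus E$. Suppose that $Q=\Lambda$ on $E\setminus\{0\}$, where $\Lambda$ is $\alpha$-H\"older on $E$. Then $Q$, with $Q(0)=\Lambda(0)$, is $\alpha$-H\"older near $0$.
\end{lemma}

\begin{proof}
Take $r=3$, and let $L>2\sup|Q|$ be a H\"older constant of $\Lambda$. For $\zeta\in E\cap B_2$ put
\[
P(z)=\max\big\{L^{-1}|Q(\zeta+z)-\Lambda(\zeta)|,\ |z|^\alpha\big\},\qquad z\in B_1 .
\]
First let $\zeta=0$. Off $E$ the function $\log P$ is a maximum of two subharmonic functions. At points of $E$ it equals its subharmonic minorant $\alpha\log|z|$, and so has the submean property there. Hence it is subharmonic in $B_1\setminus\{0\}$. Being bounded above, it extends subharmonically across $0$. It is not bounded below near $0$.

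On each circle $\T_\rho$, either $P=\rho^\alpha$ somewhere, or Lemma~\ref{growth}(b) applies and gives $P\le2\rho$. By Lemma~\ref{growth}(a), $P(z)\le C|z|^\alpha$. In particular $Q$ is continuous at $0$. The same argument now applies to every $\zeta\in E\cap B_2$ and yields
\begin{equation}\label{point}
|Q(z)-Q(\zeta)|\le CL|z-\zeta|^\alpha .
\end{equation}
For $z\in B_{1/2}\setminus E$ and $d=\dist(z,E)$, the Cauchy estimate gives $|Q'|\le CLd^{\alpha-1}$ in $B_{d/2}(z)$. This bounds $|Q(z)-Q(w)|$ when $|z-w|<d/2$. For the remaining pairs apply~\eqref{point} twice, with the point $\zeta\in E$ nearest to $z$.
\end{proof}

We also need Campanato's perturbation lemma~\cite[Ch.~III]{Gi} in the following standard form.

\begin{lemma}\label{camp}
Let $0<\alpha<1$ and $v\in\LL^\infty(B_R)$. Suppose that for each disk $B_r(a)\subset B_R$ some harmonic function $v_0$ in $B_{r/2}(a)$ satisfies $\langle|v-v_0|^2\rangle_{B_{r/2}(a)}\le t^2(r/R)^{2\alpha}$. Then
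\[
|v(z)-v(w)|\le C_\alpha\big(t+\osc_{B_R}v\big)\big(|z-w|/R\big)^\alpha,\qquad z,w\in B_{R/2}.
\]
\end{lemma}

\subsection{Quadratic differentials}
Let $\varphi\,dz^2\not\equiv0$ be a holomorphic quadratic differential on a Riemann surface; see~\cite{St}. Away from its zeros there is a \emph{natural parameter} $z=x+iy$, in which $\varphi\equiv1$. Horizontal and vertical arcs are locally given by $y=\mathrm{const}$ and $x=\mathrm{const}$, respectively, and maximal ones are called trajectories. If $\varphi$ is the Hopf product of an orientation preserving $h$, then in a natural parameter
\begin{equation}\label{natural}
h_{\bar z}=1/\overline{h_z},\qquad |h_x|=p+1/p,\qquad |h_y|=p-1/p .
\end{equation}

The \emph{$\varphi$-length} of a rectifiable path $\beta$ is $\int_\beta|\varphi|^{1/2}|dz|$, and its \emph{width} is
\[
\wid(\beta)=\int_\beta\big|\re(\sqrt\varphi\,dz)\big| .
\]
Horizontal arcs, vertical arcs, and unions of two different horizontal arcs issuing from a zero are geodesics. A geodesic has the least $\varphi$-length in its homotopy class with fixed endpoints. This is~\cite[\S16]{St} applied on the universal cover. Call a path \emph{taut} if it is a horizontal geodesic of the kind just described, possibly followed by a vertical arc. The following is the classical height inequality, compare~\cite[\S24]{St}.

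\begin{lemma}\label{width}
If $\gamma$ is taut and $\beta$ is homotopic to $\gamma$ with fixed endpoints, then $\wid(\beta)\ge\wid(\gamma)$.
\end{lemma}

\begin{proof}
Vertical arcs have zero width, so we may assume that $\gamma$ is horizontal. The charts $x+i\varepsilon y$ define another complex structure and another holomorphic quadratic differential. For it, $\gamma$ is a geodesic of length $\wid(\gamma)$, and $\beta$ has length $\wid(\beta)+O(\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\section{Examples}\label{secex}

\begin{example}
The Hopf deformation $h(z)=z-\bar z-i(z^{3/2}-\bar z^{3/2})$ of~\cite[Example~3.1]{CIKO}, where $z=\rho e^{i\theta}$ and $0\le\theta<2\pi$, has
\[
|Dh|^2=4+9|z|,\qquad J_h=6\sqrt\rho\,\sin(\theta/2).
\]
So in Theorem~\ref{main} the function $|Dh|^2$ need not be differentiable, and the exponent $1/2$ cannot be raised.
\end{example}

\begin{example}
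The homeomorphism $h(x+iy)=2x+i\int_0^y|s|^{\alpha/2}\,ds$ has
\[
\varphi=1-\tfrac14|y|^\alpha,\qquad |Dh|^2=4+|y|^\alpha,\qquad J_h=2|y|^{\alpha/2}.
\]
So the exponents $\alpha$ and $\alpha/2$ in Theorem~\ref{holder} are sharp.
\end{example}

\begin{example}
Near $0$ the mapping $h(z)=z+z^2\log|z|^2$ has positive Jacobian and the Lipschitz Hopf product $\bar z^2/z+\bar z^2+2\bar z^2\log|z|^2$. But $|Dh|^2=2+8x\log|z|^2+O(|z|)$ is not Lipschitz. At the other endpoint, $z\log\log|z|^{-2}$ has continuous Hopf product and unbounded derivative near $0$~\cite[\S3]{IKO}.
\end{example}

\begin{example}
The mapping equal to $z/|z|$ for $r<|z|\le1$ and to $\frac12(z+1/\bar z)$ for $1\le|z|<R$ is a minimal deformation between circular annuli \cite{AIM}, \cite[Example~1.2]{CIKO}. It is not $\CC^2$. So $\CC^{1,1}$ is optimal in Theorems~\ref{smooth} and~\ref{kellogg}, even for analytic boundaries.
\end{example}

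\section{The energy density, proof of Theorem~\ref{main}}\label{secmain}

\subsection{Admissible functions}

\begin{definition}
Let $\psi$ be holomorphic in an open set. A continuous function $P\ge|\psi|^{1/2}$ on this set is \emph{$\psi$-admissible} if $P=|F|$ on $\Omega=\{P^2>|\psi|\}$ for some function $F$ holomorphic in $\Omega$.
\end{definition}

It matters that $F$ is single valued. We interpret $|\psi|/P$ as $0$ where $P=0$.

\begin{proposition}\label{adm}
Let $P$ be $\psi$-admissible in $B_1$. The constants below are absolute.
\begin{enumerate}[(i)]
\item The function $\log P$ is subharmonic.
\item If $P\le1$, then in $B_{1/2}$ the function $P^2+|\psi|^2/P^2$ is $C$-Lipschitz, and $|P(z)-P(w)|\le C|z-w|^{1/2}$.
\item If $\psi\equiv m^2$, $P(0)=m$ and $P\le m+t$, then $P(z)\le m+Ct|z|^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\log P$ is harmonic in $\Omega$. At all other points it equals its subharmonic minorant $\frac12\log|\psi|$. This proves (i). In Steps 1 and 2 we assume $P\le1$ and put $u=P-|\psi|^{1/2}$.

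\smallskip
{\bf Step 1.} {\it If $0\notin\Omega$, then $u(z)\le C|z|^{1/2}$.}

Suppose that $\T_\rho\subset\Omega$. If $\log P$ were harmonic in $B_\rho$, then $|\psi|/P^2$ would be subharmonic there, less than $1$ on $\T_\rho$, and equal to $1$ at the origin. This is impossible. By Lemma~\ref{growth}(b),
\begin{equation}\label{dich}
\T_\rho\subset\Omega\quad\Longrightarrow\quad P\le2\rho\ \text{ on }\T_\rho .
\end{equation}
Let $s=|\psi(0)|$. The Schwarz lemma gives $|\psi(z)-\psi(0)|\le2|z|$. Hence $\min_{\T_\rho}P^2\le s+4\rho$ for every $\rho$, whether or not $\T_\rho\subset\Omega$. Lemma~\ref{growth}(a) with $A=4$ yields
\[
P(z)\le16\,(s+4|z|)^{1/2}.
\]
This settles the case $|z|\ge s/8$.

In $B_{s/8}$ we have $3s/4\le|\psi|\le5s/4$. So $v=\log(P^2/|\psi|)$ is subharmonic there, and $0\le v\le\log512$. No circle $\T_\rho$ with $\rho<s/8$ lies in $\Omega$, since~\eqref{dich} would give $P^2\le4\rho<|\psi|$. By~\eqref{MS}, $v(z)\le C\sqrt{|z|/s}$. Therefore
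\[
u=|\psi|^{1/2}(e^{v/2}-1)\le C\sqrt s\,v\le C|z|^{1/2}.
\]

{\bf Step 2.} {\it Proof of} (ii).

Let $d(z)=\dist(z,\C\setminus\Omega)$. Then $u\le Cd^{1/2}$ in $B_{3/4}$. This is trivial if $d(z)\ge1/16$. Otherwise apply Step~1 in $B_{1/8}(\zeta)$, where $\zeta\notin\Omega$ is nearest to $z$.

Fix $z\in\Omega\cap B_{1/2}$ and let $r=d(z)/4$, so that $B_r(z)\subset \Omega\cap B_{3/4}$. Since $|\psi'|\le C$ in $B_{3/4}$,
\[
M:=\sup_{B_r(z)}|F|\le|\psi(z)|^{1/2}+Cr^{1/2}\le|F(z)|+Cr^{1/2}.
\]
The Schwarz--Pick lemma gives $r|F'(z)|\le2(M-|F(z)|)\le Cr^{1/2}$. Thus $u|F'|\le C$ in $\Omega\cap B_{1/2}$, and on this set
\[
\Big|\nabla\Big(P^2+\frac{|\psi|^2}{P^2}\Big)\Big|
\le2\Big(P-\frac{|\psi|^2}{P^3}\Big)|F'|+2|\psi'|\le8u|F'|+2|\psi'|\le C .
\]
So the continuous function $(P-|\psi|/P)^2$ has bounded gradient in $\Omega\cap B_{1/2}$, and it vanishes off $\Omega$. It is therefore $C$-Lipschitz in $B_{1/2}$. Adding $2|\psi|$ and $4|\psi|$ shows the same for $P^2+|\psi|^2/P^2$ and $(P+|\psi|/P)^2$. Taking square roots, $P\pm|\psi|/P$ are $\frac12$-H\"older, and so is $P$.

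\smallskip
{\bf Step 3.} {\it Proof of} (iii).

If $t\ge m$, apply Step~1 to $P/(2t)$. If $t<m$, apply~\eqref{dich} to $P/(2m)\ge1/2$. It shows that $\min_{\T_\rho}P=m$ for $\rho<1/4$. Now use~\eqref{MS} for the subharmonic function $P$ in $B_{1/4}$.
\end{proof}

\subsection{A comparison equation}\label{seccomp}
Freezing coefficients by means of the Beurling transform is a known device for uniformly elliptic Beltrami equations~\cite{ACFJK}. We use it with a particular truncation. Let $c\in\C$ and $m>|c|^{1/2}$. For $\xi\in\C$ put
\[
\hat\xi=\max\{|\xi|,m\},\qquad \RR(\xi)=m^2\xi/\hat\xi^{\,2},\qquad H(\xi)=\bar c\,m^{-2}\,\RR(\xi).
\]
Thus $|H|\le|\RR|\le m$, and $H(\xi)=\bar c/\bar\xi$ for $|\xi|\ge m$. We claim that
\begin{equation}\label{contr}
|a-b|^2-|\RR(a)-\RR(b)|^2\ge\frac{|\hat a-\hat b|^3}{\max\{\hat a,\hat b\}} .
\end{equation}
Let $|a|\ge|b|$. The map $\RR$ preserves arguments and changes a modulus $s$ to $\phi(s)=\min\{s,m^2/s\}\le s$. By the law of cosines, the left side is at least $(|a|-|b|)^2-(\phi(|a|)-\phi(|b|))^2$. This is the product of the increments over $[|b|,|a|]$ of the two nondecreasing functions $s\pm\phi(s)$. It does not increase if we pass to the interval $[\hat b,\hat a]$. There it equals $(\hat a-\hat b)^2\big(1-m^4/(\hat a\hat b)^2\big)\ge(\hat a-\hat b)^3/\hat a$, as claimed.

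In particular $H$ is Lipschitz with constant $k=|c|/m^2<1$. Let $U$ be a bounded open set and $h\in\W^{1,2}(U)$. The Beurling transform $S$ is an isometry of $\LL^2(\C)$. By the contraction principle there is $\omega\in\LL^2(\C)$ with
\[
\omega=\chi_U\big(H(h_z+S\omega)-h_{\bar z}\big).
\]
Let $g$ be the sum of $h$ and the Cauchy transform of $\omega$. Then
\begin{equation}\label{comp}
g_{\bar z}=H(g_z)\ \text{ in }U,\qquad \iint_U|g_z-h_z|^2\le\iint_U|H(g_z)-h_{\bar z}|^2 .
\end{equation}

\begin{lemma}\label{hol}
\begin{enumerate}[(a)]
\item Let $f\in\W^{1,2}_{\loc}(U)$ have holomorphic Hopf product $\psi$. If $|f_z|\ge m>0$ and $|\psi|\le km^2$ with $k<1$, then $f$ is harmonic.
\item For $g$ as in~\eqref{comp}, the function $P=\max\{|g_z|,m\}$ is $m^2$-admissible in $U$, and $g_z$ is holomorphic where $P>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is essentially H\'elein's observation~\cite{He}. The difference $w=f(\cdot+e)-f$ locally satisfies $|w_{\bar z}|\le k|w_z|+C|e|$. The Caccioppoli inequality then gives $F=f_z\in\W^{1,2}_{\loc}$. Differentiating $f_{\bar z}=\bar\psi/\bar F$ we get $F_{\bar z}=-\bar\psi\,\overline{F_{\bar z}}/\bar F^2$. Hence $|F_{\bar z}|\le k|F_{\bar z}|$, and $F_{\bar z}=0$.

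(b) The difference quotients $w$ of $g$ satisfy $|w_{\bar z}|\le k|w_z|$. So $g_x$ and $g_y$ are quasiregular, and thus continuous~\cite[Ch.~5]{AIMb}. Apply (a) in the open set $\{|g_z|>m\}$, where the Hopf product of $g$ is $c$.
\end{proof}

\subsection{Continuity of $|h_z|$}

\begin{lemma}\label{cont}
Under the assumptions of Theorem~\ref{holder}, the function $p=|h_z|$ is continuous.
\end{lemma}

\begin{proof}
We work in a fixed compact subset of $\X$, on which the constants may depend. Let $B=B_r(a)$ be a small disk and $c=\varphi(a)$. Then $|\varphi-c|\le\delta^2$ in $B$, with $\delta=Cr^{\alpha/2}>0$. Put $m=|c|^{1/2}+\delta$, so that $|h_{\bar z}|\le m$ and $p\ge m-2\delta$ in $B$.

We have $|H(h_z)-h_{\bar z}|\le5\delta$ in $B$. Indeed, where $p\ge m$ the left side is $|c-\varphi|/p\le\delta$. Where $p<m$, the identity $\bar\varphi h_z=p^2h_{\bar z}$ bounds it by
\[
\delta^2p/m^2+|h_{\bar z}|(1-p^2/m^2)\le\delta+2(m-p)\le5\delta .
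\]
Take $g$ from~\eqref{comp} with $U=B$. Since $|\RR|\le m$ and $\delta\le m$,
\[
\langle|g_z-h_z|^2\rangle_B\le\langle|\RR(g_z)-\RR(h_z)|^2\rangle_B+45\,m\delta .
\]
Let $P=\max\{|g_z|,m\}$, $\hat p=\max\{p,m\}$ and $M=m+\langle p^2\rangle_B^{1/2}$. The last inequality shows that $\langle P\rangle_B\le CM$. Combined with~\eqref{contr}, it also gives
\[
\big\langle|P-\hat p|^3/\max\{P,\hat p\}\big\rangle_B\le45\,m\delta .
\]
By H\"older's inequality and $|\hat p-p|\le2\delta$, we obtain $\langle|P-p|\rangle_B\le C\delta^{1/3}M^{2/3}$.

The function $P$ is admissible, hence subharmonic, so $P\le CM$ in $B_{r/2}(a)$. Let $B'=B_\rho(a)$ with $\rho\le r/4$. Proposition~\ref{adm}(ii) yields
\[
\big\langle|p-\langle p\rangle_{B'}|\big\rangle_{B'}\le CM(\rho/r)^{1/2}+C(r/\rho)^2r^{\alpha/6}M^{2/3}.
\]
Since $h_{\bar z}$ is locally bounded, $h_z\in\LL^s_{\loc}$ for every finite $s$. Hence $M\le Cr^{-\alpha/60}$. With $\rho=r^{1+\alpha/15}$ the right side is at most $Cr^{\alpha/60}$. So the mean oscillation of $p$ decays as a positive power of $\rho$, and $p$ is H\"older continuous by the Campanato--Meyers criterion.
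\end{proof}

From now on $G$ denotes the open set $\{p>q\}=\{J_h>0\}$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{cont}, $p$ is continuous. Lemma~\ref{hol}(a) applies near each point of $G$, so $h$ is harmonic in $G$. Thus $p$ is $\varphi$-admissible, and
\[
|Dh|^2=2\big(p^2+|\varphi|^2/p^2\big)
\]
is locally Lipschitz by Proposition~\ref{adm}(ii).

In $G$ the function $|Dh|^2$ is a sum of squared moduli of holomorphic functions, so its logarithm is subharmonic there. Off $G$ it equals its minorant $4|\varphi|$. Hence $\log|Dh|$ is subharmonic in $\X$, and so is $|Dh|^2$. The submean property gives the first bound in~\eqref{bounds}. If $d=\dist(z,\partial\X)$, it follows that $p^2\le C\E_\X[h]/d^2$ in $B_{d/2}(z)$. Proposition~\ref{adm}(ii), rescaled to this disk, gives the second bound.
\end{proof}

\section{H\"older continuous Hopf products, proof of Theorem~\ref{holder}}\label{secholder}

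We may assume that $\overline{B_1}\subset\X$. Let $[\varphi]$ be the $\alpha$-H\"older seminorm of $\varphi$ on $\overline{B_1}$, and put
\[
u=p-q\ge0,\qquad\beta=\alpha/2<1/2 .
\]
The function $u$ is continuous by Lemma~\ref{cont}, and $q\in\CC^\beta_{\loc}$. The argument of $h_z$ may oscillate wildly where $u$ vanishes. For this reason the next two lemmas make assumptions only on the modulus of $h_z$.

\begin{lemma}\label{approx}
Let $U'\Subset U\Subset\X$ be open and let $N\ge1$. There is $\varepsilon_0>0$, depending only on $N$ and on the pair $(U',U)$ up to similarity, with the following property. Suppose that $c\in\C$, $t>0$, $\varepsilon\le\varepsilon_0$, and that in $U$
\[
p\ge|c|^{1/2}+2t,\qquad\osc_Up\le Nt,\qquad|\varphi-c|\le\varepsilon t^2 .
\]
Then there is a holomorphic function $F$ in $U'$ with
\[
\iint_{U'}|F-h_z|^2\le\varepsilon^2t^2|U|,\qquad \inf_Up-t<|F|\le\sup_Up+t .
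\]
\end{lemma}

\begin{proof}
Use \S\ref{seccomp} with $m=\inf_Up-t$. Then $k\le1-t/m$, and $|H(h_z)-h_{\bar z}|=|c-\varphi|/p\le\varepsilon t^2/m$. By~\eqref{comp}, the norms in $\LL^2(U)$ satisfy
\[
\|g_z-h_z\|\le(1-t/m)\|g_z-h_z\|+\varepsilon t^2|U|^{1/2}/m .
\]
With $P=\max\{|g_z|,m\}$ we therefore have
\begin{equation}\label{close}
\|P-p\|\le\|g_z-h_z\|\le\varepsilon t|U|^{1/2}.
\end{equation}
Let $2d=\dist(U',\partial U)$. If $\varepsilon_0$ is small, the submean property gives $P\le\sup_Up+t\le m+(N+2)t$ in the $d$-neighborhood of $U'$.

Suppose that $P(a)=m$ for some $a\in U'$. By Proposition~\ref{adm}(iii), $P\le m+t/2\le p-t/2$ in $B_{\theta d}(a)$, where $\theta=\theta(N)>0$. For small $\varepsilon_0$ this contradicts~\eqref{close}. Hence $P>m$ in $U'$, and we take $F=g_z$.
\end{proof}

\begin{lemma}\label{schauder}
There is an absolute $\varepsilon_1>0$ with the following property. Suppose that $B=B_R(a)\subset B_1$, $t>0$, and
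\[
u\ge3t\ \text{ in }B,\qquad\osc_Bp\le t,\qquad[\varphi]R^\alpha\le\varepsilon_1t^2 .
\]
Then $h\in\CC^{1,\alpha}(B_{R/2}(a))$, and $|p(z)-p(w)|\le C_\alpha t\,(|z-w|/R)^\alpha$ in $B_{R/2}(a)$.
\end{lemma}

\begin{proof}
For $B_r(b)\subset B$ apply Lemma~\ref{approx} with $U=B_r(b)$, $U'=B_{r/2}(b)$, $N=1$, $c=\varphi(b)$ and $\varepsilon=\varepsilon_1(r/R)^\alpha$. By Lemma~\ref{camp}, $h_z$ is $\alpha$-H\"older in $B_{R/2}(a)$, and so is $h_{\bar z}=\bar\varphi/\overline{h_z}$.

Let $m=\inf_Bp-t\ge2t$. Both $p$ and $|F|$ exceed $m$, so
\[
\big|m\log p-m\log|F|\big|\le|h_z-F| .
\]
The function $m\log|F|$ is harmonic, and $\osc_B(m\log p)\le t$. Lemma~\ref{camp} gives the stated estimate for $m\log p$. It passes to $p$ because $p\le2m$.
\end{proof}

Every point of $G\cap B_1$ is the center of such a disk. Since the normalization $\overline{B_1}\subset\X$ can be made near any point, $h\in\CC^{1,\alpha}_{\loc}(G)$.

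\begin{proposition}\label{ubeta}
We have $u\in\CC^\beta_{\loc}(\X)$.
\end{proposition}

\begin{proof}
We argue by scaling, in the manner of Simon~\cite{Si}. For $\eta>0$ the function $u_\eta=(u-\eta)^+$ is locally $\beta$-H\"older in $G$ and vanishes near $\X\setminus G$. Hence, with $d(z)=1-|z|$,
\[
L(\eta)=\sup_{z,w\in B_1}\min\{d(z),d(w)\}^\beta\,\frac{|u_\eta(z)-u_\eta(w)|}{|z-w|^\beta}<\infty .
\]
It suffices to bound $L(\eta)$ independently of $\eta$. Suppose that $L(\eta_n)\to\infty$. Choose $z_n,w_n$ for which the expression above is at least $L(\eta_n)/2$, and put
\[
r_n=|z_n-w_n|,\quad d_n=\min\{d(z_n),d(w_n)\},\quad t_n=|u_{\eta_n}(z_n)-u_{\eta_n}(w_n)| .
\]
Since $t_n$ and $d_n$ are bounded, $r_n/d_n\to0$ and $r_n^\beta/t_n\to0$.

Let $h_n(z)=h(z_n+r_nz)/(r_nt_n)$, and let $\varphi_n,p_n,q_n$ be the associated functions. Then $\varphi_n-\varphi_n(0)$ and $q_n-q_n(0)$ tend to $0$ locally uniformly in $\C$. The functions
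\[
\sigma_n=(p_n-q_n-\eta_n/t_n)^+
\]
have $\beta$-H\"older seminorm at most $4$ in the disk $|z|\le d_n/(2r_n)$, and their oscillation on $\overline{B_1}$ is at least $1$. Along a subsequence, $\sigma_n-\sigma_n(0)$ converges locally uniformly to a nonconstant function $\sigma$ with $|\sigma(z)|\le4|z|^\beta$.

Let $V=\{\sigma>\inf_\C\sigma\}$, where the infimum may be $-\infty$. Put
\[
M_n=q_n(0)+\eta_n/t_n+\sigma_n(0).
\]
Fix open sets $U'\Subset U\Subset V$. There is a point $z'$ with $\sigma(z')<\inf_U\sigma$, and $\sigma_n\ge\sigma_n-\sigma_n(z')$. So there is $t>0$ such that $\sigma_n\ge3t$ in $U$ for large $n$. Consequently $p_n-M_n\to\sigma$ uniformly in $U$, and $p_n\ge q_n(0)+2t$ there for large $n$. Lemma~\ref{approx} applies to $h_n$ with $c=\varphi_n(0)$, a fixed $N$, and $\varepsilon\to0$. It gives holomorphic functions $F_n$ without zeros in $U'$ such that
\begin{equation}\label{limit}
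|F_n|-M_n\ \text{ is uniformly bounded and tends to $\sigma$ in }\LL^2(U').
\end{equation}
Passing to a further subsequence, we are in one of two cases.

\smallskip
{\bf Case 1.} $M_n\to M<\infty$. The function $P=M+\sigma$ is nonnegative, since $\sigma_n-\sigma_n(0)\ge-M_n$. By Montel's theorem and an exhaustion of $V$, it is the modulus of a holomorphic function in $V$. So $P$ is $m^2$-admissible in $\C$, with $m=\inf P$. Proposition~\ref{adm}(ii) in large disks $B_R$ gives
\[
|P(z)-P(w)|\le CR^{\beta-1/2}|z-w|^{1/2}.
\]
Letting $R\to\infty$ we find that $\sigma$ is constant, a contradiction.

\smallskip
{\bf Case 2.} $M_n\to\infty$. By~\eqref{limit} the harmonic functions $M_n\log(|F_n|/M_n)$ converge to $\sigma$ in $\LL^2(U')$, and hence locally in $\CC^1$. So $\sigma$ is harmonic in $V$. Its flux through any circle contained in $V$ is a finite limit of integer multiples of $2\pi M_n$, and therefore vanishes.

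If $V=\C$, then $\sigma$ is constant by Liouville's theorem. Otherwise $\sigma$ is subharmonic in $\C$ and attains its minimum at some $a\notin V$. No circle centered at $a$ lies in $V$. Indeed, $\sigma$ would have no Riesz mass inside it and would violate the minimum principle. Now~\eqref{MS} gives $0\le\sigma(z)-\sigma(a)\le CR^{\beta-1/2}|z-a|^{1/2}$ for large $R$. Again $\sigma$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holder}]
Let $s=p-|\varphi|/p$, so that $0\le s\le2u$. By~\eqref{pm} it remains to show that $s^2$ is $\alpha$-H\"older in $B_{1/2}$.

Take $z,w\in B_{1/2}$ with $u(z)\ge u(w)$. We may assume $t:=u(z)/4>0$. Put $R=(t/K)^{1/\beta}$. Both $u$ and $p$ are $\beta$-H\"older on $\overline{B_1}$. So for a large constant $K$, independent of $z$ and $w$, we have $R\le1/2$, and $B_R(z)$ satisfies the hypotheses of Lemma~\ref{schauder}.

If $|z-w|\ge R/2$, then $|s^2(z)-s^2(w)|\le64t^2\le C|z-w|^\alpha$. Otherwise, Lemma~\ref{schauder} and $R^\alpha=t^2/K^2$ give
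\[
|s(z)-s(w)|\le3|p(z)-p(w)|+\frac{|\varphi(z)-\varphi(w)|}{p(z)}\le\frac{C|z-w|^\alpha}{t}.
\]
Multiplying by $s(z)+s(w)\le16t$ finishes the proof.
\end{proof}

\section{Smooth targets, proof of Theorem~\ref{smooth}}\label{secsmooth}

Let $h$ be as in Theorem~\ref{smooth}, and let $h_k$ be as in Definition~\ref{defdef}. Clearly $h(\X)\subset\overline\Y$. We quote two facts about Hopf deformations from~\cite[Theorem~1.12 and Lemma~7.3]{CIKO}.
\begin{enumerate}[(D1)]
\item The mapping $h$ is a harmonic diffeomorphism of $h^{-1}(\Y)$ onto $\Y$.
\item If $w\in\partial\Y$ and $h^{-1}(w)$ meets a domain $\Omega\Subset\X$, then it meets $\partial\Omega$.
\end{enumerate}
Two more follow from the definition.
\begin{enumerate}[(D1)]
\setcounter{enumi}{2}
\item Given $\varepsilon>0$, each $\mathfrak X_\nu$ has a neighborhood in which $h$, and all $h_k$ with large $k$, stay within distance $\varepsilon$ of $\Upsilon_\nu$.
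\item There is $\delta_0>0$ such that every loop $\gamma$ in $\X$ with $\diam h(\gamma)<\delta_0$ is contractible in $\X$.
\end{enumerate}
For (D3), take a connected collar of $\mathfrak X_\nu$ on which $\dist(h_k,\partial\Y)$ is small for all large $k$. For (D4), note that $h_k(\gamma)$ is a small loop in the $\CC^1$-domain $\Y$, and that $h_k$ is a homeomorphism.

If $\varphi\equiv0$, then $h$ is a conformal map onto $\Y$. So let $\varphi\not\equiv0$. By Theorem~\ref{main}, $h$ is a local diffeomorphism on $G$, whence $h(G)\subset\Y$. Together with (D1) this gives
\[
G=h^{-1}(\Y),\qquad Z:=\X\setminus G=h^{-1}(\partial\Y).
\]
In particular $G$ is connected. In a natural parameter, \eqref{natural} bounds $|h_y|$ by a continuous function that vanishes on $Z$. Hence $h$ is constant on every vertical arc contained in $Z$.

The first claim rules out collapsed crosscuts. Related statements appear in~\cite[\S8]{CIKO} and~\cite{IO1}.

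\smallskip
{\bf Claim 1.} {\it For every $a\in\X$ and $\eta>0$ there is a path in $\X$ from $a$ to a point $a^*\in G$ that has width less than $\eta$ and along which $|h-h(a)|<\eta$.}

\begin{proof}
Only countably many vertical trajectories have an end that converges to a zero of $\varphi$. The union of the others is dense, and it suffices to show that each of them meets $G$. Indeed, we can then go from $a$ to one of them by a short segment and follow it, with $h$ constant, until it enters $G$.

Suppose that such a trajectory $\Gamma$ lies in $Z$. Then $h\equiv w$ on $\Gamma$, say with $w\in\Upsilon_\nu$.

Assume first that $\Gamma$ is closed, or that one of its ends has a cluster point in $\X$. Such an end has infinite $\varphi$-length, for otherwise it would converge to a zero or could be continued. So there are paths along $\Gamma$ of $\varphi$-length at least $1$ whose endpoints are joined by segments of arbitrarily small $\varphi$-length. By (D4) the path is homotopic to the segment. This contradicts the minimizing property of geodesics.

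Thus both ends of $\Gamma$ tend to $\partial\X$, and by (D3) they tend to $\mathfrak X_\nu$. Compactify $\X$ to a sphere by adding one point for each boundary component. Then $\Gamma$ closes up to a Jordan curve. Let $D$ be the complementary domain that misses $G$. The connected set $D\cap\X$ is mapped into $\partial\Y$, hence into $\Upsilon_\nu$. By (D3), $D$ contains none of the added points. So $D\subset Z$. By the Schoenflies theorem we may identify $D\cup\Gamma$ with the closed upper half-plane.

In case (a), let $\chi_k$ be the homeomorphism of $\X$ given by $(x,y)\mapsto(x,y/k)$ in this half-plane and by the identity elsewhere. Then $h_k\circ\chi_k$ converges locally uniformly to the mapping $\tilde h$ that equals $w$ in $D$ and $h$ elsewhere. Since $\dist(h\circ\chi_k,\partial\Y)=\dist(\tilde h,\partial\Y)$, the distances to $\partial\Y$ converge uniformly. The mapping $\tilde h$ is locally Lipschitz, and its derivative is $0$ in $D$ and $Dh$ almost everywhere else. So $\tilde h$ is a deformation. It has less energy than $h$, because $|Dh|^2\ge4|\varphi|>0$ almost everywhere. This contradicts minimality.

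In case (b), $\overline\X$ is a bordered surface. So $\overline\X\setminus\overline\Gamma$ is the disjoint union of the relatively closed sets $\overline D\setminus\overline\Gamma$ and $\overline{\X\setminus D}\setminus\overline\Gamma$. The fiber over any $w'\ne w$ is connected and misses $\overline\Gamma$. It meets $\overline G$, since $h(\overline G)=\overline\Y$. Hence it misses $D$. Thus $h\equiv w$ in $D$, which contradicts $\varphi\not\equiv0$.
\end{proof}

{\bf Claim 2.} {\it For every $\varepsilon>0$ there is $\delta>0$ such that}
\begin{equation}\label{expand}
2\,\wid(\gamma)\le(1+\varepsilon)\,|h(a)-h(b)|
\end{equation}
{\it for every taut path $\gamma$ in $\X$ with endpoints $a,b$ and $\diam h(\gamma)<\delta$.}

\begin{proof}
Take $a^*,b^*\in G$ from Claim~1, with $\eta<\delta$. Since $\partial\Y$ is $\CC^1$ and $\delta$ is small, $h(a^*)$ and $h(b^*)$ can be joined in $\Y$ by a smooth path of length at most $(1+\varepsilon)|h(a^*)-h(b^*)|$. Lift this path to $G$ by (D1). Formula~\eqref{metric} and the inequality $|Dh|^2\ge4|\varphi|$ give
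\begin{equation}\label{lower}
|dh|\ge2\,\big|\re(\sqrt\varphi\,dz)\big| .
\end{equation}
So the width of the lift is at most half the length of its image. Adding the two paths from Claim~1 we get a path $\beta$ from $a$ to $b$ with
\[
2\,\wid(\beta)\le(1+\varepsilon)\big(|h(a)-h(b)|+2\eta\big)+4\eta .
\]
For small $\delta$ it is homotopic to $\gamma$, by (D4). Apply Lemma~\ref{width} and let $\eta\to0$.
\end{proof}

{\bf Claim 3.} {\it The function $\varphi$ has no zeros in $Z$.}

\begin{proof}
Suppose that $0\in Z$ is a zero of order $n\ge1$. By (D2), every small circle $\T_\rho$ meets $Z$, where $p=q$. Lemma~\ref{growth}(a), after rescaling, gives $p(z)\le C|z|^{n/2}$. Hence $\log(p/q)$ is bounded and subharmonic in a punctured disk, and it extends subharmonically across $0$. It vanishes somewhere on each small circle. By~\eqref{MS}, $p/q\to1$ at $0$.

There are $n+2\ge3$ horizontal arcs issuing from $0$. On three of them take the points $a_1,a_2,a_3$ at $\varphi$-distance $t$ from $0$. Since $|dh|\le2p\,|dz|$, we have $|h(a_j)-h(0)|\le(2+o(1))t$ as $t\to0$. On the other hand, \eqref{expand} gives $|h(a_i)-h(a_j)|\ge(4-o(1))t$ for $i\ne j$. But among any three points in a disk of radius $r$, two are within distance $\sqrt3\,r$ of each other. This is a contradiction.
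\end{proof}

Let $\tau(w)$ denote a continuous unit tangent vector at $w\in\partial\Y$.

\smallskip
{\bf Claim 4.} {\it We have $h\in\CC^1(\X)$. In a natural parameter, $h_z=h_{\bar z}=\pm\tau(h)$ on $Z$.}

\begin{proof}
Let $z_0\in Z$ and $\tau_0=\tau(h(z_0))$, and use a natural parameter near $z_0$. Then $p(z_0)=1$. Any two nearby points are joined by a horizontal segment followed by a vertical one. So~\eqref{natural} and~\eqref{expand} give, as $z,z'\to z_0$,
\begin{equation}\label{iso}
(2-o(1))|x-x'|\le|h(z)-h(z')|\le2|x-x'|+o(|z-z'|).
\end{equation}
Consider the difference quotient
\[
\Delta(z,r)=\frac{h(z+r)-h(z)}{2r},\qquad r>0 .
\]
Let $z_n\to z_0$ and $r_n\to0$. Let $\zeta_n$ be a point of $Z$ nearest to $z_n$, and put
\[
R_n=\max\{r_n,\tfrac12|z_n-\zeta_n|\},\qquad g_n(z)=\frac{h(\zeta_n+R_nz)-h(\zeta_n)}{R_n}.
\]
By~\eqref{iso}, a subsequence of $g_n$ converges locally uniformly to a mapping $g$ with $|g(z)-g(z')|=2|x-x'|$. Thus $g(z)=2\lambda x$ with $|\lambda|=1$. Now $h(\zeta_n)\in\partial\Y$, $h(\X)\subset\overline\Y$, and $\partial\Y$ is $\CC^1$. Therefore $g$ takes values in a closed half-plane bounded by the line $\mathbb R\tau_0$. Since $x$ takes both signs, $\lambda=\pm\tau_0$.

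Along this subsequence $\Delta(z_n,r_n)\to\lambda$. For the indices with $R_n=r_n$ this follows from the uniform convergence. For the others, $g_n$ is harmonic in the disk of radius $2$ about $(z_n-\zeta_n)/R_n$. Hence $Dg_n-Dg\to0$ uniformly on the concentric closed unit disk, and the conclusion is the same.

So $\pm\tau_0$ are the only possible cluster values of $\Delta$ as $(z,r)\to(z_0,0)$. The function $\Delta$ is continuous on the connected sets $B_\rho(z_0)\times(0,\rho)$, and hence it converges to one of them, say to $\tau_0$. Using~\eqref{iso} for the vertical increment, we obtain
\[
h(z)-h(z')=2\tau_0(x-x')+o(|z-z'|)\qquad\text{as }z,z'\to z_0 .
\]
Thus $h$ is strictly differentiable at every point of $Z$. It is smooth in $G$. A mapping that is strictly differentiable everywhere is $\CC^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Only the last assertion remains. Let $\partial\Y$ be of class $\CC^{1,\alpha}$ and let $z_0\in Z$. By (D2), $Z$ accumulates at $z_0$. In a natural parameter $h_z$ is continuous, and it is holomorphic off $Z$. On $Z$ it agrees near $z_0$ with one of the $\alpha$-H\"older functions $\pm\tau\circ h$. By Lemma~\ref{solid}, $h_z$ is $\alpha$-H\"older near $z_0$, and so is $h_{\bar z}=1/\overline{h_z}$.
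\end{proof}

We record a consequence for use in the next section. By~\eqref{iso}, a fiber $h^{-1}(w)$ with $w\in\partial\Y$ lies, near each of its points, in the vertical arc through that point. Its components are therefore subarcs of vertical trajectories. They are closed in $\X$, and by (D2) none of them is compact. This proves:
\begin{enumerate}[(D1)]
\setcounter{enumi}{4}
\item Every point of $Z$ lies on a vertical arc that accumulates at $\partial\X$ and on which $h$ is constant.
\end{enumerate}

\section{Regularity up to the boundary, proof of Theorem~\ref{kellogg}}\label{secbdry}

By the Kellogg--Warschawski theorem~\cite[\S3.3]{Po}, a conformal map between domains of class $\CC^{j,\alpha}$, $j=1,2$, extends to a $\CC^{j,\alpha}$-diffeomorphism of their closures. This covers the case $\varphi\equiv0$, and it allows us to assume that $\X$ is bounded by circles. For a minimal deformation, $\varphi\,dz^2$ then extends to $\overline\X$ and is real along $\partial\X$ \cite[Lemma~1.2.5]{Jo}, \cite[\S8]{CIKO}. So it extends by symmetry to a holomorphic quadratic differential on the Schottky double of $\X$.

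In view of Theorem~\ref{smooth} it suffices to work near a point of some $\mathfrak X_\nu$. Choose a conformal coordinate in which this point is $0$ and $\X$ is the upper half $B^+$ of a small disk $B$. We shrink $B$ when necessary. Then $\varphi$ is holomorphic in $B$ and real on the diameter $I=B\cap\mathbb R$.

Let $\Theta$ map the component of $\widehat\C\setminus\Upsilon_\nu$ that contains $\Y$ conformally onto the unit disk, and let $\Psi=-i\log\Theta$. Then $\im\Psi=0$ on $\Upsilon_\nu$. Near $\Upsilon_\nu$ in $\overline\Y$, the derivative $\Psi'$ is single valued, nonzero and $\alpha$-H\"older. On $\Upsilon_\nu$ the product $\Psi'\tau$ is real. Let $f$ be a branch of $\Psi\circ h$ in $B^+$.

\smallskip
{\bf Step 1.} {\it The mapping $h$ is Lipschitz on $\overline\X$, and $p$ and $J_h$ extend continuously to $\overline\X$.}

Reflection was used for the Lipschitz bound in~\cite{Ka2} as well. By (D3), $\im f$ tends to $0$ on $I$. So the rule $f(\bar z)=\overline{f(z)}$ extends $f$ to an orientation preserving mapping in $\W^{1,2}(B)$. Its Hopf product is $|\Psi'(h)|^2\varphi$, with the first factor extended evenly. Hence $f_{\bar z}$ is bounded, $Df\in\LL^s_{\loc}(B)$ for all finite $s$, and $h$ is H\"older continuous up to $I$. The Hopf product of $f$ is then H\"older continuous, and Theorem~\ref{holder} applies to $f$.

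\smallskip
{\bf Step 2.} {\it Suppose that $\varphi(0)<0$. Take a natural parameter centered at $0$ in which $\X$ is locally $\{x>0\}$. Then, near $0$,}
\begin{equation}\label{vert}
\dist(h(z),\partial\Y)\ge2x .
\end{equation}

Let $a\in\X$ be near $0$, let $\rho=\dist(h(a),\partial\Y)$, and let $\eta>0$. We construct a path $\beta$ in $\overline\X$ from $a$ to $\mathfrak X_\nu$. First go to $a^*\in G$ as in Claim~1. Next follow the lift of the segment from $h(a^*)$ toward the nearest point $w\in\partial\Y$, which lies on $\Upsilon_\nu$. This lift has a cluster point $b\in\overline\X$ with $h(b)=w$. Stop close to $b$ and pass to $b$ by a short path. If $b\in\X$, continue along the arc given by (D5) until it is close to $\partial\X$, and finish by a short path. By~\eqref{lower} we can arrange that
\[
2\,\wid(\beta)\le\rho+\eta,\qquad\dist(h,\Upsilon_\nu)\le\rho+\eta\ \text{ on }\beta .
\]

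Let $A\subset\Y$ be an annulus bounded by $\Upsilon_\nu$ and a Jordan curve. By (D3) and locally uniform convergence, there are $\varepsilon>0$ and $k$ such that the set $\{z\in\X\colon\dist(h(z),\Upsilon_\nu)<\varepsilon\}$ lies in the collar $h_k^{-1}(A)$ of $\mathfrak X_\nu$. Consider the horizontal segment from $\partial\X$ to $a$, followed by $\beta$. If $a$ is close to $0$ and $\eta$ is small, this path lies in the closed collar. It is therefore homotopic, with fixed endpoints, to a path in $\mathfrak X_\nu$.

It follows that in the double of $\X$, the union of $\beta$ and its mirror image is homotopic to the horizontal segment from $a$ to its mirror image. Lemma~\ref{width} gives $2\re a\le2\,\wid(\beta)\le\rho+\eta$, which proves~\eqref{vert}.

\smallskip
{\bf Step 3.} {\it The derivatives $f_z$ and $f_{\bar z}$ extend continuously to $B^+\cup I$ and are real on $I$.}

Since the boundary point is arbitrary, it is enough to show that they have real limits at $0$. If $J_h(0)>0$, then $f$ is $\CC^1$ near $0$ by Theorem~\ref{holder}, and the limits are real by symmetry. If $J_h(0)=0=\varphi(0)$, then $Df\to0$.

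Let $J_h(0)=0\ne\varphi(0)$. In a natural parameter, $\X$ is locally $\{y>0\}$ or $\{x>0\}$. By Step~1 and Claim~2, the estimate~\eqref{iso} holds as $z,z'\to0$ in $\overline\X$. Repeat the proof of Claim~4, taking for $\zeta_n$ a point of $Z\cup\partial\X$ nearest to $z_n$. The limit $g=2\lambda x$ is now defined on the plane or on a closed half-plane. As before, it takes values in the half-plane tangent to $\Y$ at $h(0)$, translated to the origin.

If $\X$ is $\{y>0\}$, the domain of $g$ contains the real axis, so $\lambda=\pm\tau(h(0))$. If $\X$ is $\{x>0\}$, then~\eqref{vert} shows that $\zeta_n\in\partial\X$ and that $\lambda$ is the inner normal at $h(0)$. In both cases $\Delta(z,r)$ has a limit, so $h_x$ has a limit and $h_y\to0$. In both cases the limiting differential sends the tangent line of $\partial\X$ into the tangent line of $\partial\Y$, and the normal line into the normal line. In the coordinate of $B$ this says that $f_x$ has a real limit and $f_y$ an imaginary one, as required.

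\smallskip
{\bf Step 4.} {\it Conclusion.}

The function $\arg\Psi'(h)$ is $\alpha$-H\"older on $I$. By Privalov's theorem there is a function $\Phi$, holomorphic in $B^+$ and $\alpha$-H\"older up to $I$, with $\im\Phi=\arg\Psi'(h)$ on $I$. By Step~3 the functions
\[
F=e^{\Phi}h_z,\qquad F_1=e^{-\Phi}\,\overline{h_{\bar z}}
\]
are continuous on $B^+\cup I$ and real on $I$. Extend them to $B$ by reflection. Then $FF_1=\varphi$. Both functions are holomorphic in $B\setminus E$, where $E$ is the closure in $B$ of the union of $Z\cap B^+$ and its mirror image. If $0\notin E$, they are holomorphic near $0$.

Let $0\in E$, so that $E$ accumulates at $0$. We may assume that $\varphi\ne0$ in $B\setminus\{0\}$. Then $Q=F_1/F$ is continuous there, and it is bounded because $|h_{\bar z}|\le|h_z|$. The ratio $\overline{h_{\bar z}}/h_z$ does not depend on the conformal coordinate, and by Claim~4 it equals $\overline{\tau(h)}^{\,2}$ on $Z$. Hence
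\[
Q=\Lambda:=e^{-2\Phi}\,\Psi'(h)\big/\overline{\Psi'(h)}\qquad\text{on }Z\cap B^+ .
\]
The function $\Lambda$ is $\alpha$-H\"older on $B^+\cup I$ and positive on $I$. So its extension by reflection is $\alpha$-H\"older in $B$, and $Q=\Lambda$ on $E\setminus\{0\}$. By Lemma~\ref{solid}, $Q$ is $\alpha$-H\"older near $0$, with $Q(0)>0$. Now $F\sqrt Q$ is a continuous square root of $\varphi$, and is therefore holomorphic. Thus $F$ and $F_1=QF$ are $\alpha$-H\"older near $0$.

In either case $h_z$ and $h_{\bar z}$ are $\alpha$-H\"older near $0$. This proves that $h\in\CC^{1,\alpha}(\overline\X)$.

If the boundaries are of class $\CC^{2,\alpha}$, it follows that $\Psi'\circ h$ is $\CC^{1,\alpha}$ up to $I$. So $\Phi$ can be chosen $\CC^{1,\alpha}$ up to $I$, and $\Lambda$ is Lipschitz. The same argument, with exponent $1$ in Lemma~\ref{solid}, gives $h\in\CC^{1,1}(\overline\X)$. \qed

\section{Open questions}

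The energy density is Lipschitz when the Hopf product is holomorphic, but not always when the Hopf product is Lipschitz. Our blow-up argument does not reach the intermediate case, because its limit may then grow like $|z|^{1/2}$.

\begin{question}
Let $h$ be orientation preserving, with Hopf product of class $\CC^{1,\alpha}$. Is $|Dh|^2$ locally Lipschitz?
\end{question}

Theorem~\ref{smooth} gives the optimal regularity of the mapping, but says little about the boundary of the collapsed set.

\begin{question}
Let $h$ be a minimal deformation onto a real-analytic domain $\Y$. Is $\X\cap\partial\,h^{-1}(\Y)$ a locally finite union of analytic arcs?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACFJK} K. Astala, A. Clop, D. Faraco, J. J\"a\"askel\"ainen, and A. Koski, \textit{Nonlinear Beltrami operators, Schauder estimates and bounds for the Jacobian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1543--1559.

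\bibitem{AIMb} K. Astala, T. Iwaniec, and G. Martin, \textit{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \textit{Deformations of annuli with smallest mean distortion}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 899--921.

\bibitem{CF} M. Colombo and A. Figalli, \textit{Regularity results for very degenerate elliptic equations}, J. Math. Pures Appl. \textbf{101} (2014), 94--117.

\bibitem{CIKO} J. Cristina, T. Iwaniec, L. V. Kovalev, and J. Onninen, \textit{The Hopf-Laplace equation: harmonicity and regularity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 1145--1187. Numbering as in arXiv:1011.5934.

\bibitem{FKS} A. Figalli, S. Kim, and H. Shahgholian, \textit{Constraint maps with free boundaries: the obstacle case}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

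\bibitem{GHH} F. W. Gehring, W. K. Hayman, and A. Hinkkanen, \textit{Analytic functions satisfying H\"older conditions on the boundary}, J. Approx. Theory \textbf{35} (1982), 243--249.

\bibitem{Gi} M. Giaquinta, \textit{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{Ha} W. K. Hayman, \textit{Subharmonic functions}, Vol. 2, Academic Press, 1989.

\bibitem{He} F. H\'elein, \textit{Hom\'eomorphismes quasi conformes entre surfaces riemanniennes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 725--730.

\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev, and J. Onninen, \textit{Existence of energy-minimal diffeomorphisms between doubly connected domains}, Invent. Math. \textbf{186} (2011), 667--707.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev, and J. Onninen, \textit{Lipschitz regularity for inner-variational equations}, Duke Math. J. \textbf{162} (2013), 643--672. Numbering as in arXiv:1109.0720.

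\bibitem{IO1} T. Iwaniec and J. Onninen, \textit{Mappings of least Dirichlet energy and their Hopf differentials}, arXiv:1202.1017.

\bibitem{IO2} T. Iwaniec and J. Onninen, \textit{Monotone Hopf-harmonics}, arXiv:1812.02811.

\bibitem{Jo} J. Jost, \textit{Two-dimensional geometric variational problems}, Wiley, 1991.

\bibitem{Ka1} D. Kalaj, \textit{Kellogg's theorem for diffeomorphic minimisers of Dirichlet energy between doubly connected Riemann surfaces}, arXiv:2011.04629.

\bibitem{Ka2} D. Kalaj, \textit{Lipschitz regularity of energy-minimal mappings between doubly connected Riemann surfaces}, arXiv:2108.06787.

\bibitem{KL} D. Kalaj and B. Lamel, \textit{Minimisers and Kellogg's theorem}, arXiv:1908.10106.

\bibitem{LL} T. Lacombe and X. Lamy, \textit{On $C^1$ regularity for degenerate elliptic equations in the plane}, arXiv:2407.00775.

\bibitem{Liu} Y. Liu, \textit{The sharp $C^{1,1}$ target threshold for minimizing constraint maps}, arXiv:2609.08952.

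\bibitem{Po} Ch. Pommerenke, \textit{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Ra} T. Ransford, \textit{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{SV} F. Santambrogio and V. Vespri, \textit{Continuity in two dimensions for a very degenerate elliptic equation}, arXiv:0909.2848.

\bibitem{Si} L. Simon, \textit{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--403.

\bibitem{St} K. Strebel, \textit{Quadratic differentials}, Springer, 1984.

\bibitem{Ta} P. M. Tamrazov, \textit{Contour and solid structure properties of holomorphic functions of a complex variable}, Russian Math. Surveys \textbf{28} (1973), 141--173.

\end{thebibliography}

\end{document}
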